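\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{\bf Accretion into the Core of a Regular Black Hole:\\
Sharp Growth Rates for the Energy Density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study time-dependent radial accretion of a perfect test fluid onto
a static, spherically symmetric regular black hole. We follow the
fluid through the inner horizon into the core, where the steady
solutions end, and prove that its rest-frame energy density cannot
stay bounded under sustained inflow. The result holds for every weak
solution, shocks included, and needs only inequalities between
pressure and density. If the inner horizon has surface gravity
$\kappa>0$, the radial integral of the squared density grows, on time
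average, exactly like $e^{\kappa v}$ in the advanced time $v$, and the
maximal density is at least of order $e^{\kappa v}/v$. If the inner
horizon is a zero of order $k\ge2$, the maximal density is at least of
order $v^{k/(k-1)}$. Both exponents are optimal. We apply the results
to the Fermi-Dirac, logistic, nonlinear electrodynamics and
Kehagias-Sfetsos black holes, and to the inner-extremal black holes
that were designed to avoid mass inflation.
\end{abstract}

\section{Introduction}

Regular black holes (RBHs), beginning with that of Bardeen \cite{Bar},
replace the central singularity by a static core enclosed by an inner
horizon. Their purpose is to keep densities and curvatures finite. A
black hole (BH) in nature absorbs the matter around it, so one should
ask whether the core can accommodate this matter at bounded density.

Steady spherical accretion was solved by Bondi \cite{Bon} and Michel
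\cite{Mic}, and extended to dark energy by Babichev, Dokuchaev and
Eroshenko \cite{BDE1}. Chaverra and Sarbach \cite{CS} proved existence
and uniqueness of the exterior transonic flow for a class of static
metrics. Using the formalism of Bahamonde and Jamil \cite{BJ}, Jawad
and Shahzad \cite{JS} computed the steady velocity, energy density,
critical points and mass rate for four BH models. Further steady flows
onto RBHs are given in \cite{NS,Gam}.

A steady flow cannot describe the core, because the energy that enters
has no sink at the centre. For the Reissner-Nordstr\"om metric,
Babichev et al.\ \cite{BDE2} found that a subluminal steady flow
crosses the inner horizon and ends at a minimal radius, with finite
density and infinite gradients. They continued it by assuming that
inflow and outflow pass freely through each other, and remarked that
an interacting fluid might instead become time dependent and form
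shocks. Hamilton and Pollack \cite{HP} studied self-similar,
self-gravitating accretion of a single fluid with $p=\rho/3$. They
found no mass inflation, and their solutions that cross the inner
horizon terminate after a shock.

On the other hand, inner horizons are known to be unstable to two
streams that cross each other \cite{PI,Ori,HA}. This mass inflation has
been studied for RBHs with null shells and null dust \cite{CR1}, and
there are theorems for scalar fields \cite{Daf,LO,LOS}. Inner-extremal
RBHs, with zero inner surface gravity, were introduced to remove it
\cite{CR2}. For them the blueshift is a power law \cite{Feng}. Fluids
near a given weak null singularity are treated in \cite{Man}. None of
these works determines what happens to a single subluminal fluid,
which cannot stream through itself, once it is in the core.

We answer this question for a test fluid by proving two-sided growth
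estimates for arbitrary radial weak solutions of the Euler equations.
The main tool is an interaction functional of the kind introduced by
Glimm and Bony \cite{Gli,Bony} (see also Serre \cite{Ser}). It is a
continuous counterpart of the relation for crossing null shells
\cite{DT,Red}. What is new is the proof that one fluid must itself
create the outgoing momentum and must bring it into contact with the
inflow, together with the resulting sharp rates.

The paper is organized as follows. Section \textbf{2} sets up the
conservation laws and the inflow. In section \textbf{3} we state and
prove the growth estimates. In section \textbf{4} we apply them to the
models of \cite{JS} and \cite{CR2}. The last section contains our
conclusions.

\section{General Formalism For Accretion}

\subsection{Metric and Fluid}

With a suitable radial coordinate and the advanced time $v$, a static
spherically symmetric metric takes the form
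\begin{equation}\label{metric}
ds^2=-f(r)\,dv^2+2\,dv\,dr+Z(r)\,(d\vartheta^2+\sin^2\vartheta\,d\varphi^2).
\end{equation}
The inner horizon is $r=a$ and the core is $0\le r<a$. In a BH formed
by collapse, the core at finite $v$ is determined by the initial data,
and the Cauchy horizon lies at $v=\infty$. We assume:
\begin{itemize}
\item[(G)] $f$ and $Z$ are smooth on $(0,a]$. The function $f$ is
continuous and positive on $[0,a)$, has integrable derivative, and has
a zero of finite order $k\ge1$ at $a$. Also $Z\in C^1[0,a]$, $Z(0)=0$,
$Z'\ge0$, and $Z>0$ for $r>0$.
\end{itemize}
No field equations are imposed, and $f$ need not be monotone. We put
\begin{equation}
\kappa=-\tfrac12f'(a)\quad(k=1),\qquad \nu=\frac{k}{k-1}\quad(k\ge2).
\end{equation}
It is convenient to regard all functions as functions of the depth
$x=a-r$. Subscripts $v,x$ denote partial derivatives, a prime is
$d/dr$, and a dot is $d/dv$. We write $A\asymp B$ if $A/B$ lies between
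two positive constants. Fix $\delta\in(0,a)$ such that $f\asymp x^k$
and $f_x\asymp x^{k-1}$ for $0<x\le\delta$. Define
\begin{equation}
L=\partial_v-\tfrac12f\,\partial_x,\qquad \xi(x)=\int_x^a\frac{2\,dx'}{f}.
\end{equation}
Then $L$ is the derivative along outgoing light rays and $L\xi=1$. Near
the inner horizon $f\asymp e^{-\kappa\xi}$ if $k=1$, and
$f\asymp\xi^{-\nu}$ if $k\ge2$.

The fluid has $T_{\mu\nu}=(\rho+p)u_\mu u_\nu+p\,g_{\mu\nu}$ with
radial four-velocity. In place of an equation of state we assume:
\begin{itemize}
\item[(F)] $0\le p\le\rho$ and $p\ge\omega(\rho-\rho_*)$, for constants
$0<\omega\le1$ and $\rho_*\ge0$.
\end{itemize}
This includes $p=\omega\rho$, with $\rho_*=0$. It also includes the
polytropes $p=Kn^\Gamma$, $\rho=mn+p/(\Gamma-1)$ with $1<\Gamma\le2$,
and the corresponding ideal gases with entropy bounded below.

Dark energy can be described by $p=\omega(\rho-\rho_0)$ with
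$0<\omega\le1$ \cite{BDE2}. Put $\rho_\Lambda=\omega\rho_0/(1+\omega)$
and suppose that $\rho+p$ has a fixed sign. Then
$\pm(T_{\mu\nu}+\rho_\Lambda g_{\mu\nu})$, with that sign, is a
conserved fluid tensor with density $|\rho-\rho_\Lambda|$ and pressure
$\omega|\rho-\rho_\Lambda|$. Our results therefore apply to
$|\rho-\rho_\Lambda|$ for both quintessence-like and phantom fluids of
this type.

\subsection{Conservation Laws}

The null vectors $L$ and $\underline L=\partial_x$ satisfy
$g(L,\underline L)=-1$. Define
\begin{equation}
q=Z\,T(\underline L,\underline L),\quad j=Z\,T(L,L),\quad
s=Z\,T(L,\underline L),\quad \sigma=Z'p .
\end{equation}
Here $q$ measures outgoing momentum and $j$ is the ingoing flux. All
four functions are non-negative. Since
$2\,g(u,L)\,g(u,\underline L)=1$,
\begin{equation}\label{alg}
qj=\tfrac14Z^2(\rho+p)^2,\qquad s=\tfrac12Z(\rho-p),\qquad
\Delta:=qj-s^2=Z^2\rho p .
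\end{equation}
The coordinate components are $ZT^{vv}=q$, $ZT^{vr}=fq/2-s$ and
$ZT^{rr}=f^2q/4+j-fs$. The equation $\nabla_\mu T^\mu{}_\alpha=0$ reads
$\partial_\mu(ZT^\mu{}_\alpha)=\frac12ZT^{\mu\nu}\partial_\alpha g_{\mu\nu}$.
For $\alpha=v$ and $\alpha=r$ it gives
\begin{align}
e_v+(j-f^2q/4)_x&=0,\qquad e:=fq/2+s,\label{En}\\
q_v+(s-fq/2)_x&=f_xq/2+\sigma.\label{Mo}
\end{align}
Subtracting $f/2$ times (\ref{Mo}) from (\ref{En}), we obtain
\begin{equation}\label{In}
s_v+(j-fs/2)_x=-(f_xs+f\sigma)/2 .
\end{equation}

By a \emph{solution} on $[0,V_*)$, where $V_*\le\infty$, we mean a
fluid that satisfies (\ref{En}) and (\ref{Mo}) in the sense of
distributions for $0<x<a$, and for which $q/Z$, $j/Z$ and $s/Z$ are
bounded on $0\le v\le V$ for each $V<V_*$. Shocks and vacuum are
allowed, and no entropy condition is needed.

The fluxes vanish at the centre because $Z(0)=0$. Bounded fields with
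integrable divergence have normal traces and obey the Gauss-Green
formula with Lipschitz test functions \cite{CF}. We denote the traces
at $x=0$ of the fluxes in (\ref{In}) and (\ref{Mo}) by $F(v)$ and
$S(v)$. For a continuous flow these are $j(v,0)$ and $s(v,0)$. For
every Lipschitz function $\psi$ we then have
\begin{equation}\label{weak}
\frac{d}{dv}\int\psi s\,dx=F\psi(v,0)
+\int\Big[sL\psi+j\psi_x-\tfrac12\psi\,(f_xs+f\sigma)\Big]dx .
\end{equation}
Integrals in $x$ without limits are over $(0,a)$. The energy and the
outgoing momentum in the core are
\begin{equation}
E(v)=\int e\,dx=E(0)+\int_0^vF\,dv',\qquad P(v)=\int q\,dx .
\end{equation}
Thus $4\pi F$ is the rate at which mass enters the core. By (\ref{Mo}),
the functions $y=\int_0^xq\,dx'$ and $z=\int_x^aq\,dx'$ are Lipschitz
and
\begin{align}
Ly&=-s+S+\int_0^x(f_xq/2+\sigma)\,dx',\label{Ly}\\
Lz&=s+\int_x^a(f_xq/2+\sigma)\,dx',\label{Lz}\\
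\dot P&=S+\int(f_xq/2+\sigma)\,dx.\label{Pdot}
\end{align}

\subsection{The Inflow}

We call the inflow \emph{sustained} if $F\ge F_1$ for a constant
$F_1>0$. Our last assumption is:
\begin{itemize}
\item[(I)] $0\le F\le F_2$, $0\le S\le S_2$ and $E(0)>0$. Either the
inflow is sustained or $\rho_*=0$.
\end{itemize}
In particular $\rho_*V\le CE(V)$.

The usual steady accretion flows provide sustained inflow. Let
$h=(\rho+p)/n$, and suppose that the sound speed satisfies
$0<c_s^2=d\ln h/d\ln n\le\omega'<1$. A steady flow has $Znu^r=-\mu$
with $\mu>0$, and obeys Bernoulli's law
\begin{equation}\label{Bern}
h^2f+\frac{\mu^2h^2}{Z^2n^2}=h_\infty^2 .
\end{equation}
Suppose that it is regular at the event horizon $r_+$ and that $f\le0$
on $[a,r_+]$. On this interval the left side of (\ref{Bern}) has
negative $n$-derivative, tends to $+\infty$ as $n\to0$, and has
non-positive limit as $n\to\infty$. So the flow has a unique smooth
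continuation down to $r=a$, with $u^v=1/(h_\infty/h+|u^r|)$. It has
finite density there, and it gives constant $S$ and
$F=\mu h_\infty=\dot M/4\pi$. No signal from the core reaches $r>a$ at
finite $v$, so this inflow persists whatever the fluid does inside.

\section{Energy Density in the Core}

We measure the rest-frame density by
\begin{gather}
R(V)=\operatorname*{ess\,sup}_{v\le V,\ r<a}\rho,\\
D(v)=\int_0^a(Z\rho)^2\,dr,\qquad N(V)=\int_0^VD\,dv .
\end{gather}
The letters $c$, $C$, $V_0$ denote positive constants that depend only
on the metric, on $\omega,\rho_*,F_1,F_2,S_2$, and on $E(0),P(0)$. They
do not depend on the lifespan $V_*$.

\begin{theorem}\label{T1}
Assume (G), (F), (I) and $k=1$. Put $\Phi(V)=\int_{V-2}^{V-1}F\,dv$.
Every solution satisfies the following for $V_0\le V<V_*$.
\begin{itemize}
\item[(a)] We have
\[
R(V)\ge c\,\frac{\Phi(V)}{E(V)}\,e^{\kappa V},\qquad
c\,\frac{\Phi(V)^2}{E(V)}\,e^{\kappa V}\le N(V)\le Ce^{\kappa V}.
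\]
\item[(b)] If the inflow is sustained, then $R(V)\ge c\,e^{\kappa V}/V$ and
\[
c\le\frac1V\int_0^Ve^{-\kappa v}D(v)\,dv\le C .
\]
\item[(c)] If the inflow is sustained, $V_*=\infty$, and
$p\le\omega'\rho$ with $\omega'<1$, then
$\limsup_{V\to\infty}e^{-\kappa V}R(V)>0$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{T2}
Assume (G), (F), (I), $k\ge2$ and sustained inflow. Every solution
satisfies, for $V_0\le V<V_*$,
\[
R(V)\ge cV^{\nu},\qquad cV^{2+\nu}\le N(V)\le CV^{2+\nu}.
\]
\end{theorem}

Thus, under sustained inflow, a solution either leaves the class of
bounded flows at a finite time or has unbounded density. The proofs
show that the lower bounds come from a layer at the inner horizon, of
depth $O(Ve^{-\kappa V})$ or $O(V^{1-\nu})$ respectively. Part (a) also
covers decaying inflow when $\rho_*=0$. For example, the density
diverges if $F\ge c\,e^{-\kappa'v}$ for some $\kappa'<\kappa$.

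The argument has three steps. Pressure prevents the energy from staying
at any fixed depth. The outgoing momentum therefore accumulates at the
inner horizon. It meets the inflow there, and by (\ref{alg}) the
product of the two fluxes determines $\rho+p$.

\subsection{Flux Estimates}

\begin{lemma}\label{L1}
For every $V<V_*$ and $x_0\in(0,a)$,
\begin{align}
&\int_0^V\!\!\int(|f_x|s+f\sigma)\,dx\,dv
+\int_0^V\!\!\int_\delta^a(1+|f_x|)(q+s)\,dx\,dv\le CE(V),\label{bulk}\\
&\int_0^V\!\!\int_{x_0}^ae\,dx\,dv\le C\xi(x_0)E(V),\label{escape}\\
&\int_0^V\!\!\int\sigma\,dx\,dv\le CE(V)
+C\Big(E(V)\int_0^VP\,dv\Big)^{1/2}.\label{sig}
\end{align}
\end{lemma}

\begin{proof}
Put $\Theta=j+f^2q/4-fs$. By (\ref{alg}),
$\Theta\ge f\sqrt{qj}-fs=fZp$. By (F),
$2s\le Z[(\omega^{-1}-1)p+\rho_*]$. Hence
\begin{equation}\label{coer}
j+f^2q/4+fs=\Theta+2fs\le\Theta/\omega+\rho_*fZ .
\end{equation}
Integrate (\ref{En}) over $(0,V)\times(x,a)$ and (\ref{In}) over
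$(0,V)\times(0,x)$. For almost every $x$ this gives
\begin{gather}
\int_0^V(f^2q/4-j)\,dv\le E(0),\nonumber\\
\int_0^V(j-fs/2)\,dv
+\frac12\int_0^V\!\!\int_0^x(f_xs+f\sigma)\,dx'dv\le E(V).\label{two}
\end{gather}
Let $K(x)=\int_0^V(j+f^2q/4+fs)\,dv$, and let $(f_x)_-$ be the negative
part of $f_x$. Since $\Theta=2(j-fs/2)+(f^2q/4-j)$ and
$\int_0^Vs\,dv\le K/f$, we get
\[
K(x)\le CE(V)+\frac1\omega\int_0^x\frac{(f_x)_-}{f}\,K\,dx' .
\]
The kernel vanishes on $[0,\delta]$, so it is integrable. Gronwall's
inequality gives $K\le CE(V)$.

This proves (\ref{escape}), because $\int_0^Ve\,dv\le2K/f$. It also
bounds the second term of (\ref{bulk}) and $\iint(f_x)_-s$. The first
term of (\ref{bulk}) then follows from (\ref{two}) with $x\to a$. For
(\ref{sig}), use (\ref{bulk}) on $x>\delta$. On $x\le\delta$ use
$\sigma\le C\sqrt{qj}$, the Cauchy-Schwarz inequality and
$\int_0^Vj\,dv\le K$.
\end{proof}

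\subsection{Outgoing Momentum}

For $k=1$ put $\lambda=f_x/2-\kappa$. Then $|\lambda|\le Cx$ on
$[0,\delta]$, and $f\ge cx$ on $[0,a]$. In particular
\begin{equation}\label{tail}
z(v,x)\le CE(v)/x\qquad(k=1).
\end{equation}

\begin{lemma}\label{L2}
If $k=1$, then $P(v)\le Ce^{\kappa v}$, and there are constants
$c_1,v_1>0$ such that $P(v)\ge c_1e^{\kappa v}$ for $v\ge v_1$. If
$k\ge2$, then for $V\ge1$
\begin{equation}\label{Pdeg}
\sup_{v\le V}P+\int_0^V\!\!\int(|f_x|q+\sigma)\,dx\,dv\le CV^{1+\nu}.
\end{equation}
\end{lemma}

\begin{proof}
Let $k=1$ and $G(v)=\int|\lambda|q\,dx$. The part $x\le\delta$ of $G$
is at most $CE(v)$. By (\ref{bulk}), the time integral over $(0,V)$ of
the remaining part is at most $CE(V)$. Since
$E(v)\le E(t)+F_2(v-t)$ and $E(t)\ge E(0)>0$, an integration by parts
gives
\[
\int_t^Ve^{-\kappa(v-t)}G\,dv\le C_1E(t)\qquad(t\le V).
\]
By (\ref{Pdot}), $\dot P\ge\kappa P-G$. So
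$e^{-\kappa(V-t)}P(V)\ge P(t)-C_1E(t)$. For the lower bound it is enough
to find one time $t$, below a fixed constant, with
$P(t)\ge(C_1+1)E(t)$.

Fix $x_0\le\delta$ with $8(C_1+1)f(x_0)\le1$. Since $f_x\ge c$ on
$[0,\delta]$, Lemma \ref{L1} gives
\[
\int_0^V\Big(\int_{x_0}^ae\,dx+\int_0^{x_0}s\,dx\Big)dv\le C_2E(V).
\]
Choose $V=2^m\cdot16C_2$, with $m\ge1$, such that $E(V)\le4E(V/2)$.
This is possible with $m$ below a fixed constant, since
$E(0)\le E(v)\le E(0)+F_2v$. (If $V_*$ is below the resulting bound on
$V$, there is nothing to prove.) Then $\int_0^VE\,dv\ge VE(V)/8$, and
therefore
\[
\int_0^V\!\!\int_0^{x_0}\tfrac12fq\,dx\,dv\ge VE(V)/16 .
\]
So some $t\le V$ has $P(t)\ge E(V)/(8f(x_0))\ge(C_1+1)E(t)$.

For the upper bound let $U=\sup_{v\le V}e^{-\kappa v}P$. By
(\ref{Pdot}) and (\ref{sig}), for $v\le V$,
\[
\int_0^v|\dot P-\kappa P|\,dv'\le C(1+v)^2
+C(1+v)^{1/2}U^{1/2}e^{\kappa v/2}.
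\]
Integrating $(e^{-\kappa v}P)^{\textstyle\cdot}$ and integrating by
parts, we find $U\le C+CU^{1/2}$. Hence $U\le C$.

Now let $k\ge2$ and $P^*=\sup_{v\le V}P$. On $[0,\delta]$ we have
$f_x\le Cf^{1/\nu}$, so H\"older's inequality gives
$\int_0^\delta f_xq\,dx\le CE^{1/\nu}P^{1-1/\nu}$. By (\ref{Pdot}),
(\ref{bulk}) and (\ref{sig}), the left side of (\ref{Pdeg}) is at most
\[
CV+CV^{1+1/\nu}(P^*)^{1-1/\nu}+CV(P^*)^{1/2}.
\]
Since $\nu>1$, Young's inequality gives (\ref{Pdeg}).
\end{proof}

\subsection{Upper Bounds}

Let $B=\int sz\,dx\ge0$, so that $B(0)\le E(0)P(0)$. Taking $\psi=z$ in
(\ref{weak}) and using (\ref{Lz}), we obtain the interaction identity
\begin{equation}\label{bony}
\begin{split}
\int\Delta\,dx={}&FP-\dot B
+\int s(v,x)\int_x^a(f_xq/2+\sigma)\,dx'\,dx\\
&-\frac12\int z\,(f_xs+f\sigma)\,dx .
\end{split}
\end{equation}
If $k\ge2$, then (\ref{bulk}), (\ref{Pdeg}) and $\int s\,dx\le E$ give
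$\int_0^V\!\int\Delta\le CV^{2+\nu}$.

If $k=1$, write $f_x/2=\kappa+\lambda$. The terms containing $\kappa$
cancel, and so
\[
\int\Delta\,dx\le FP-\dot B+E\Big(G+\int\sigma\,dx\Big)
+\int|\lambda|zs\,dx .
\]
By (\ref{tail}), the part $x\le\delta$ of the last integral is at most
$CE^2$. By (\ref{tail}) and (\ref{bulk}), the time integral of its
other part is at most $CE(V)^2$. With (\ref{sig}) and Lemma \ref{L2},
\[
\int_0^V\!\!\int\Delta\,dx\,dv\le Ce^{\kappa V}+C(1+V)^3
+C(1+V)^{3/2}e^{\kappa V/2}\le Ce^{\kappa V}.
\]

Condition (F) implies $(Z\rho)^2\le2\Delta/\omega+4\rho_*^2Z^2$. This
proves the upper bounds on $N$ in both theorems. The upper bound in
Theorem \ref{T1}(b) follows from $D=\dot N$ by integration by parts.

\subsection{Lower Bounds}

If $\psi$ vanishes outside a bounded time interval in $[0,V_*)$ and at
its end points, then (\ref{weak}) gives
\begin{equation}\label{test}
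\int F\psi(v,0)\,dv=\iint\Big[\tfrac12\psi\,(f_xs+f\sigma)
-sL\psi-j\psi_x\Big]dx\,dv .
\end{equation}
We shall use repeatedly that $s\le Z\rho/2$ and $\Delta\le(Z\rho)^2$,
and that $\sigma\le CZ\rho$ for $x\le\delta$.

\begin{lemma}\label{L3}
Let $2x_0\le\delta$ and $Y>0$. Let $\theta(v)$ be Lipschitz, with
$0\le\theta\le1$, and let it vanish outside the interior of a compact
interval $I\subset[0,V_*)$ of length $\tau$. Put
$N_0=\int_I\int_0^{2x_0}(Z\rho)^2\,dx\,dv$. Then
\[
\int\theta F\min\Big(1,\frac{y(v,x_0)}{Y}\Big)dv
\le C\big(\sup|\dot\theta|+x_0^{k-1}\big)(\tau x_0N_0)^{1/2}
+\frac{2N_0}{Y}.
\]
\end{lemma}

\begin{proof}
Let $\chi(x)$ equal $1$ on $[0,x_0]$, equal $0$ on $[2x_0,a]$, and be
linear in between. Put $\tilde z=\int_x^a\chi q\,dx'$. By (\ref{Mo}),
\begin{align*}
L\tilde z&=\chi s+\int_x^a\big[\chi_x(s-fq/2)+\chi(f_xq/2+\sigma)\big]dx'\\
&\ge\chi s-\frac1{x_0}\int_0^{2x_0}s\,dx' .
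\end{align*}
Take $\psi=\theta\min(1,\tilde z/Y)$ in (\ref{test}). It vanishes for
$x\ge2x_0$, and $\tilde z(v,0)\ge y(v,x_0)$. Since $\tilde z_x=-\chi q$,
\[
-sL\psi-j\psi_x\le|\dot\theta|s
+\frac1Y\Big(\chi\Delta+\frac{s}{x_0}\int_0^{2x_0}s\,dx'\Big).
\]
By the Cauchy-Schwarz inequality, the bracket integrates over
$I\times(0,2x_0)$ to at most $2N_0$. The remaining terms in
(\ref{test}) are bounded by $C(|\dot\theta|+x_0^{k-1})Z\rho$, and
$\int_I\int_0^{2x_0}Z\rho\le(2\tau x_0N_0)^{1/2}$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{T1}(a)]
Take $I=[V-3,V]$, with $\theta=1$ on $[V-2,V-1]$ and
$|\dot\theta|\le1$. Take $Y=\frac12c_1e^{\kappa(V-3)}$ and
$x_0=C'E(V)e^{-\kappa V}$. If the constant $C'$ is large, then Lemma
\ref{L2} and (\ref{tail}) give $y(v,x_0)\ge Y$ on $I$. For large $V$ we
have $2x_0\le\delta$, so Lemma \ref{L3} gives
\[
\Phi\le C(x_0N_0)^{1/2}+2N_0/Y .
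\]
Since $\Phi\le E(V)$, it follows that
\[
N\ge N_0\ge c\min(\Phi^2/x_0,\,\Phi Y)\ge c\,e^{\kappa V}\Phi^2/E(V).
\]
The bound on $R$ follows from $N_0\le Cx_0R(V)^2$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{T2}]
Here $E(V)\asymp V$. Take $I=[V/4,V]$, with $\theta=1$ on
$I'=[V/2,3V/4]$ and $|\dot\theta|\le4/V$. Define $x_0$ by
$\xi(x_0)=\varepsilon V$, where the constant $\varepsilon$ is so small
that the right side of (\ref{escape}) is at most $F_1V^2/16$. Then
\[
x_0\asymp V^{1-\nu},\qquad x_0^{k-1}\asymp V^{-1},\qquad
f(x_0)\asymp V^{-\nu}.
\]
Since $\int_{I'}E\,dv\ge F_1V^2/8$, we have
\begin{equation}\label{half}
\int_{I'}\int_0^{x_0}(fq/2+s)\,dx\,dv\ge F_1V^2/16 .
\end{equation}
Write $N_0=AV^{2+\nu}$. The contribution of $s$ to (\ref{half}) is at
most $C(Vx_0N_0)^{1/2}\le CA^{1/2}V^2$. If it is at least $F_1V^2/32$,
then $A\ge c$.

Otherwise $J(v)=\int_0^{x_0}fq/2\,dx$ satisfies
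$\int_{I'}J\,dv\ge F_1V^2/32$. Take $Y=2E(V)/f(x_0)\asymp V^{1+\nu}$.
Because $J\le E(V)$ and $y(v,x_0)\ge2J/f(x_0)$, we have
$\min(1,y(v,x_0)/Y)\ge J/E(V)$. Lemma \ref{L3} now gives
$cV\le CA^{1/2}V+CAV$, and again $A\ge c$.

Thus $N\ge N_0\ge cV^{2+\nu}$. Finally $N_0\le CVx_0R(V)^2$ gives
$R(V)\ge cV^\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(b) and (c)]
The bound on $R$ in (b) is a case of (a). To remove the factor $1/V$,
we work in the outermost layer that carries a small fixed share of the
momentum.

By Lemma \ref{L2} and (\ref{tail}), there is a constant $C_3$ such that
$x_0(v)=C_3E(v)e^{-\kappa v}$ satisfies
$y(v,x_0)\ge\frac12c_1e^{\kappa v}$ for large $v$. Take any $t$ so large
that this holds, and $x_0\le\delta$, for all $v\ge t$. For
$0<\varepsilon\le c_1/2$ put
\[
Y=\varepsilon e^{\kappa v},\qquad \phi=\max(0,1-y/Y),\qquad
D_0(v)=\int_0^{x_0(v)}(Z\rho)^2dx .
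\]
The layer $\{\phi>0\}$ lies in $x<x_0(v)$. Below, $C$ does not depend on
$\varepsilon$ or $t$. By (\ref{Ly}), in the layer
\begin{equation}\label{Lphi}
L\phi=\frac{s-H}{Y},\qquad \phi_x=-\frac qY,\qquad
H:=S+\int_0^x(\lambda q+\sigma)\,dx' .
\end{equation}
Since $x_0Y\le CE$ and $S\le CE$, we have
$|H|\le C(E+\sqrt{x_0D_0})$ there. Put
\[
\mathcal R=D_0/Y+x_0E+x_0E^2/Y .
\]
We have $\int_0^{x_0}Z\rho\,dx\le\sqrt{x_0D_0}$ and
$2x_0\sqrt{x_0D_0}\le x_0^3Y+D_0/Y$. It follows that
\begin{equation}\label{err}
\int_{\{\phi>0\}}\Big(|H|+f\sigma+Y|\lambda|
+\frac{\Delta+s|H|}{Y}\Big)dx\le C\mathcal R .
\end{equation}

First consider $W=\frac12Y\int\phi^2dx$, for which
$0\le W\le\frac12\varepsilon C_3E$. Write
$\partial_v=L+\frac12f\partial_x$, use (\ref{Lphi}), and integrate by
parts using $f=0$ at $x=0$. The terms containing $\kappa$ cancel and
\[
\dot W=\int\phi\,(s-H)\,dx-\frac Y2\int\lambda\phi^2dx .
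\]
By (\ref{err}), therefore,
\begin{equation}\label{vir}
\int_t^V\!\!\int\phi s\,dx\,dv\le C\varepsilon E(V)
+C\int_t^V\mathcal R\,dv .
\end{equation}

Next take $\psi=\theta\phi$ in (\ref{test}), where $\theta=1$ on
$[t+1,V-1]$, $\theta=0$ outside $(t,V)$, and $|\dot\theta|\le1$. In the
layer, $-sL\phi-j\phi_x=(\Delta+sH)/Y$. Since $\phi(v,0)=1$, the
estimates (\ref{err}) and (\ref{vir}) give
\[
F_1(V-t-2)\le C\varepsilon E(V)+C\int_t^V\mathcal R\,dv .
\]
Now fix $\varepsilon$ with $C\varepsilon F_2\le F_1/2$. The last two
terms of $\mathcal R$ decay exponentially, up to powers of $v$. Hence
\begin{equation}\label{ces}
\int_t^Ve^{-\kappa v}D_0\,dv\ge cV-C_t ,
\end{equation}
where $c$ is independent of $t$. This proves (b).

Under the assumption of (c) we have $Z\rho\le2s/(1-\omega')$. So
$D_0\le CR(v)\int_0^\delta s\,dx$ for almost every $v$, and
(\ref{bulk}) gives $\int_0^V\!\int_0^\delta s\le CV$. Dividing
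(\ref{ces}) by $V$ and letting $V\to\infty$, we find
$\sup_{v\ge t}e^{-\kappa v}R(v)\ge c$ for every large $t$.
\end{proof}

\subsection{Optimality}

The two-sided bounds already fix the growth rate of $N$ for every
solution with sustained inflow. The next result shows that the
exponents in the lower bounds for $R$ cannot be increased. It also
shows that global solutions in our class exist.

\begin{proposition}\label{P1}
For every metric satisfying (G) there is a solution with $p=\rho$,
$V_*=\infty$ and sustained inflow satisfying (I), such that
$R(V)\le Ce^{\kappa V}$ if $k=1$ and $R(V)\le C(1+V)^\nu$ if $k\ge2$.
\end{proposition}

\begin{proof}
For $p=\rho$ we have $s=0$. Put $j=\alpha^2$, $q=4\gamma^2/f^2$ and
$w=Z'/2Z$, so that $Z\rho=2\alpha\gamma/f$. Equations (\ref{In}) and
(\ref{Mo}) hold if
\begin{equation}\label{stiff}
\alpha_x=-w\gamma,\qquad L\gamma=\tfrac12fw\alpha .
\end{equation}
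The static fluid $\alpha=\gamma=\sqrt Z$, with $\rho=2/f$, is a solution
that is bounded at the centre.

Choose $d\le\delta$ with $d\max_{[0,d]}w\le1/2$, and let $x_1(v)$ be the
outgoing ray with $x_1(0)=d$. Use the static fluid for $x\ge x_1(v)$.
For $0\le x\le x_1(v)$ solve
\begin{align*}
\alpha(v,x)&=\sqrt{Z(x_1(v))}+\int_x^{x_1(v)}w\gamma(v,x')\,dx',\\
\gamma(v,x)&=\sqrt{Z(d)}\,\frac{f(\bar x)}{f(d)}
+\int_x^{\bar x}w\alpha\,dx' .
\end{align*}
The last integral is taken along the outgoing ray from $(0,\bar x)$ to
$(v,x)$. This system is a contraction, with constant $1/2$, on bounded
continuous functions, and it preserves positivity. Its solution obeys
(\ref{stiff}) and joins the static fluid continuously. Moreover
$c\le\alpha\le C$, so the inflow is bounded and sustained.

In $x\ge x_1(v)$ the claimed bounds follow from $\rho=2/f$. In the
remaining strip we have $\xi(x)=\xi(\bar x)+v$ and
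\[
\gamma\le Cf(\bar x)+C(\bar x-x),\qquad
\bar x-x\le\min(\bar x,\,vf(\bar x)).
\]
If $k=1$, then $\gamma\le Cf(\bar x)\le Ce^{\kappa v}f(x)$. If $k\ge2$
and $\xi(\bar x)\ge v$, then $f(x)\asymp f(\bar x)$ and
$\gamma\le C(1+v)f(x)$. If $k\ge2$ and $\xi(\bar x)\le v$, then
$f(x)\ge c(1+v)^{-\nu}$ and $\gamma\le C$. These bounds on $\gamma/f$
show that $q$ is bounded at bounded times, and they give the stated
bounds on $\rho$.
\end{proof}

\section{Application to Some Regular Black Holes}

In all the examples $Z=r^2$, the mass is $M$, and the charge is $Q$. We
have only to check (G) and to find $k$ and $\kappa$. The inflow is
assumed to be sustained.

\subsection{Fermi-Dirac Distribution}

The metric function is \cite{BV}
\begin{equation}\label{FD}
f=1-\frac{2M}{r}\Big(\frac{2}{e^{\zeta}+1}\Big)^{\beta},\qquad
\zeta=\frac{Q^2}{\beta Mr},\qquad\beta>0 .
\end{equation}
The logarithmic derivative
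\[
\frac{d\ln(1-f)}{d\ln\zeta}=1-\frac{\beta\zeta}{1+e^{-\zeta}}
\]
decreases from $1$ to $-\infty$ with nonzero slope. So $f$ has a single,
non-degenerate minimum, and $f\to1$ at both ends. Below the extremal
charge there are two simple horizons and (G) holds with $k=1$. Theorem
\ref{T1} applies with
\begin{equation}\label{kFD}
\kappa=\frac1{2a}\Big(\frac{\beta\zeta_a}{1+e^{-\zeta_a}}-1\Big),
\end{equation}
where $\zeta_a$ is the value of $\zeta$ at $r=a$. At the extremal charge
$k=2$, and Theorem \ref{T2} gives $R(V)\ge cV^2$ and $N(V)\asymp V^4$.

\subsection{Logistic Distribution}

In this case \cite{BV}
\begin{equation}
f=1-\frac{2M}{r}\big(\cosh(\zeta/2)\big)^{-2\beta},\qquad
\zeta=\sqrt{\frac{2Q^2}{\beta Mr}} .
\end{equation}
Now $d\ln(1-f)/d\ln\zeta=2-\beta\zeta\tanh(\zeta/2)$, which again
decreases with nonzero slope. Below the extremal charge Theorem
\ref{T1} applies with
\begin{equation}
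\kappa=\frac{\beta\zeta_a\tanh(\zeta_a/2)-2}{4a}.
\end{equation}
At the extremal charge $k=2$, and $R(V)\ge cV^2$.

\subsection{Nonlinear Electrodynamics}

The solution of Ay\'on-Beato and Garc\'{\i}a \cite{ABG},
\begin{equation}
f=1-\frac{2M}{r}\Big(1-\tanh\frac{Q^2}{2Mr}\Big),
\end{equation}
is the case $\beta=1$ of (\ref{FD}). At the minimum of $f$ we have
$\zeta=1+e^{-\zeta}$, so the extremal charge is
$2M\sqrt{W_0(1/e)}\approx1.0554M$, where $W_0$ is Lambert's function.
The value $Q=1.055M$ used in \cite{JS} lies just below it. For that
value the density grows exponentially, with rate (\ref{kFD}).

\subsection{Kehagias-Sfetsos Black Hole}

We regard this solution \cite{KS} as a given metric to which the fluid
is minimally coupled. Its metric function is
\begin{equation}
f=1+br^2-\sqrt{b^2r^4+4Mbr}
=\frac{1-4Mbr+2br^2}{1+br^2+\sqrt{b^2r^4+4Mbr}} .
\end{equation}
The centre is not smooth, but $f(0)=1$ and $f'=O(r^{-1/2})$, so (G)
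holds. For $2bM^2>1$, Theorem \ref{T1} applies with
\begin{equation}
a=M\Big(1-\sqrt{1-\frac1{2bM^2}}\Big),\qquad
\kappa=\frac{b(M-a)}{1+ba^2}.
\end{equation}
For $2bM^2=1$ the zero is double, and $R(V)\ge cV^2$.

\subsection{Inner-Extremal Black Hole}

The model of \cite{CR2} has
\begin{equation}
f=\frac{(r-a)^3(r-r_+)}{(r-a)^3(r-r_+)+2Mr^3+b_2r^2},\qquad a<r_+,
\end{equation}
where $b_2$ is chosen to make the denominator positive. Here $k=3$, and
Theorem \ref{T2} gives
\begin{equation}
R(V)\ge cV^{3/2},\qquad N(V)\asymp V^{7/2}.
\end{equation}
This does not contradict \cite{CR2}, which concerns the response of the
mass function to null shells and null dust. It shows that a vanishing
inner surface gravity slows the growth of the density under sustained
accretion but does not stop it.

\section{Concluding Remarks}

We have extended the study of accretion onto RBHs from steady flows to
arbitrary radial weak solutions in the core. A subluminal steady flow
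reaches the inner horizon with finite density. Nevertheless, for every
metric satisfying (G) and every fluid satisfying (F), it has no
continuation into the core whose density stays bounded for all time.
The growth is exponential with rate $\kappa$ at a simple inner horizon,
and follows the power $k/(k-1)$ at a horizon of order $k$. Neither a
second stream nor a stiff equation of state is needed. The quantity
that diverges is a scalar, and it forces the divergence of
$T_{\mu\nu}T^{\mu\nu}=\rho^2+3p^2$.

Dilution only delays the effect. For $p=\omega\rho$ the equations are
invariant under rescaling of the density. If the data and the inflow
are multiplied by a small number $\epsilon$, then any fixed density is
exceeded, unless the solution has already broken down, within an
advanced time $O(\ln(1/\epsilon))$ for $k=1$ and $O(\epsilon^{-1/\nu})$
for $k\ge2$. The mass accreted by then is $O(\epsilon\ln(1/\epsilon))$
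and $O(\epsilon^{1/k})$ respectively. So the test fluid becomes dense in
the core while the change in the BH mass is still negligible.

The results have definite limits. They are a priori estimates, and we
have constructed global solutions only for the stiff fluid. They do not
cover dust, or $p=\omega\rho$ with $\omega<0$, for which the Euler
equations are not hyperbolic. They assume spherical symmetry and a
fixed metric. How the core responds to the dense layer depends on the
gravitational field equations, and is not determined here.

\end{document}
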